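\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand\dsplit{\textsc{Split}}
\newcommand\dmerge{\textsc{Merge}}
\newcommand\dsearch{\textsc{Search}}
\newcommand\dshift{\textsc{Shift}}
\newcommand\dmakeset{\textsc{MakeSet}}
\newcommand\tidy{\textsc{Tidy}}

\title{Mergeable Dictionaries With Shifts in Large Universes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A mergeable dictionary with shifts stores subsets of $\{1,\ldots,U\}$ under predecessor search, split, merge of interleaved sets, creation of singletons, and translation of a whole set. Bille, Ettienne, and G{\o}rtz support these operations in $O(\lg U)$ amortized time. This is optimal when $U$ is polynomial in the number $n$ of elements, and they leave open whether logarithmic time is possible for unbounded universes.

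We give a deterministic word RAM solution that takes $o(\lg U)$ amortized time whenever $\lg U$ is superpolylogarithmic in $n$. We also answer the open problem in the negative: for $U\ge 2^n$, every solution needs $\Omega((\lg n/\lg\lg n)^2)$ amortized time in the cell-probe model. Finally, we show that the complexity of comparison-based solutions is $\Theta(\min(n,\lg U))$ for all $n$ and $U$.
\end{abstract}

\section{Introduction}

In the \emph{mergeable dictionary with shifts} problem we maintain an initially empty collection of subsets of $\{1,\ldots,U\}$, not necessarily disjoint, under five operations:
\begin{itemize}
\item $\dsearch(G,q)$: Report $\max\{x\in G\mid x\le q\}$, if it exists.
\item $\dsplit(G,q)$: Replace $G$ by $\{x\in G\mid x\le q\}$ and $\{x\in G\mid x>q\}$.
\item $\dmerge(A,B)$: Replace $A$ and $B$ by $A\cup B$.
\item $\dmakeset(x)$: Add the set $\{x\}$ to the collection.
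\item $\dshift(G,d)$: Replace $G$ by $\{x+d\mid x\in G\}$, which must lie in the universe.
\end{itemize}
Throughout, $n\ge4$ is a given upper bound on the number of \dmakeset{} operations. A solution has amortized time $t$ if every sequence of $m$ operations takes at most $mt$ time. The problem arises in algorithms on Lempel-Ziv compressed text~\cite{FT,BG}, and its shift-free version arises in mergeable trees~\cite{GKSTW} and union-split-find~\cite{Lai}.

Farach and Thorup~\cite{FT} obtained $O(\lg n\lg U)$ amortized time by cutting the two sets of a merge into non-interleaved segments. Without \dshift{}, Iacono and \"Ozkan~\cite{IO} removed a logarithmic factor, and Karczmarz~\cite{Kar} gave a simpler solution based on tries that extends to infinite universes. Bille, Ettienne, and G{\o}rtz~\cite{BEG} achieved $O(\lg U)$ amortized time for all five operations using biased search trees. Sorted arrays give $O(n)$ time, so the best previous bound that we know of is $O(\lambda)$, where
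\[
\lambda=\min(n,\lg U)\;.
\]
The best previous lower bound is $\Omega(\lg n)$. It holds without \dshift{} and follows from the work of P\u{a}tra\c{s}cu and Demaine~\cite{PD}, see~\cite{Lai,IO}. The two bounds meet for polynomial universes. Bille et al.\ pose as an open problem whether the dependence on $U$ can be removed, that is, whether \dshift{} and infinite universes can be supported together in logarithmic amortized time.

\subsection{Our Results}

Our main result is a faster data structure. We use the standard word RAM with word length $w\ge\max(\lg U,\lg n)$.

\begin{theorem}\label{thm:upper}
There is a deterministic linear space mergeable dictionary with shifts that supports all operations in amortized time
\[
O\left(\min\left\{\frac{\lg U}{\lg\left(2+\frac{\lg\lg U}{\lg\lg n}\right)},\ \frac{n}{\lg n}\right\}\right).
\]
\end{theorem}

The bound is always $O(\lambda)$, and it is $o(\lambda)$ whenever $\lg U=(\lg n)^{\omega(1)}$. If $\lg U\ge 2^{(\lg n)^\varepsilon}$ for a constant $\varepsilon>0$, the first term is $O(\lg U/\lg\lg\lg U)$.

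One would like to continue all the way to $O(\lg n)$. We show that this is impossible, even if computation is free and only memory accesses are counted. All our lower bounds apply to the expected cost of randomized solutions that always answer correctly.

\begin{theorem}\label{thm:cell}
In the cell-probe model with cells and addresses of $O(\lg U)$ bits, a mergeable dictionary with shifts requires $\Omega((\lg\lambda/\lg\lg\lambda)^2)$ amortized time.
\end{theorem}

For $U\ge2^n$ this is $\omega(\lg n)$, which settles the open problem of~\cite{BEG}. Much stronger bounds hold in two natural restricted models. A \emph{comparison-based} solution may form any affine functions of the numerical arguments of the operations, but it learns about the arguments only by testing the signs of such functions, and it reports such functions as its answers. An \emph{additive} solution may inspect the arguments in any way at no cost, but it must compute the keys that it reports from the arguments by additions and subtractions.

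\begin{theorem}\label{thm:models}
(a) The optimal amortized time of a comparison-based solution is $\Theta(\lambda)$.
(b) An additive solution needs $\Omega(\lambda/\lg\lambda)$ amortized additions and subtractions.
\end{theorem}

By part (a), the $O(\lg U)$ bound of~\cite{BEG} is the right one for comparison-based solutions up to $U=2^n$, and Theorem~\ref{thm:upper} cannot be obtained by comparisons alone. The solution in Theorem~\ref{thm:upper} is additive, so by part (b) it is optimal among additive solutions for $U\ge2^n$, and for all $U$ it is within a factor $O(\lg\lambda)$ of optimal among them.

We do not determine the exact word RAM complexity. In particular, we do not improve on $O(\lg U)$ when $\lg U$ is polylogarithmic in $n$, and we leave open whether $O(\lg n+\lg U/\lg\lg U)$ is achievable. Also, unlike~\cite{BEG}, we give no worst-case bound for \dsearch{} and \dsplit{}, and our bounds use $U$ rather than the span of the sets involved.

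For Theorem~\ref{thm:upper} we use a trie-like hierarchy of large degree in which merges are postponed and the children of a node are kept unsorted. As in Karczmarz~\cite{Kar}, work is charged to nodes that disappear. The difficulty is that a split may have to sort the children on every level, which would cancel the gain from the large degree. The core of the analysis shows that this happens on few levels unless many nodes disappear. It uses heavy and light edges in the manner of Sleator and Tarjan~\cite{ST}.

The lower bounds all follow from one observation: $O(\lambda)$ operations can multiply an arbitrary 0/1 matrix of order $\Theta(\lambda)$ by a vector. For Theorem~\ref{thm:cell} we then apply Larsen's combination~\cite{Lar} of the chronogram method~\cite{FS} and cell sampling~\cite{PTW}. Bounds of this order were first proved in the amortized setting by Weinstein and Yu~\cite{WY}. Theorem~\ref{thm:models}(b) is a counting argument in the style of Lupanov~\cite{Lup}.

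\subsection{Outline}
Section~\ref{sec:runs} proves the $O(n/\lg n)$ bound as a warm-up. Section~\ref{sec:ds} presents the main data structure and all operations except \dsplit{}. In Section~\ref{sec:split} we describe \dsplit{} and analyze the running time. The lower bounds are in Section~\ref{sec:lower}.

\section{Lazy Runs}\label{sec:runs}

We first show how postponing merges gives $O(n/\lg n)$ time. The idea is that of the Four Russians~\cite{ADKF}. We may assume $w\ge\lg U\ge\sqrt n$, since otherwise the first term in Theorem~\ref{thm:upper} is already $O(n/\lg n)$.

A \emph{run} is a contiguous part of a sorted array together with an offset that is added to its entries. Store each set as a list of nonempty runs, which may interleave. \dmakeset{} creates a run, \dmerge{} concatenates two lists, and \dshift{} updates the offsets. \dsearch{} and \dsplit{} perform a binary search in every run of the set, and \dsplit{} cuts the run there.

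Let $z$ be the number of runs minus the number of nonempty sets. An operation takes $O((z+1)\lg n)$ time and at most doubles $z+1$. After every $\lceil(\lg n)/2\rceil$ operations we rebuild each set as a single run. Hence $z=O(\sqrt n)$ at all times. P\u{a}tra\c{s}cu and Thorup~\cite{PT} maintain $n$ words deterministically in linear space under insertions and successor queries in $O(1+\lg n/\lg w)$ time per operation. This is constant here, so a rebuild takes $O(n)$ time. The amortized time is $O(\sqrt n\lg n+n/\lg n)=O(n/\lg n)$.

When $\lg U$ is much smaller than $n$ we cannot afford global rebuilds. The next two sections show how to rebuild only where many pieces have piled up.

\section{Data Structure}\label{sec:ds}

Let $K\ge4$ be a power of two that we fix later, and put $P=K^2$ and $H=\lceil\lg U/\lg K\rceil$. The data structure is built from \emph{objects}. Each object holds a nonempty multiset of keys, and its \emph{width} is its maximum key minus its minimum key. The objects on \emph{level} $\ell$, for $0\le\ell\le H$, are as follows.
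\begin{itemize}
\item A \emph{$0$-node}, or \emph{leaf}, holds one key. For $\ell\ge1$, an \emph{$\ell$-node} has width less than $K^\ell$ and consists of an $(\ell-1)$-node called its \emph{core}, an $(\ell-1)$-bag, or both.
\item An \emph{$\ell$-packet} is a list of exactly $K$ $\ell$-nodes and has width less than $2K^\ell$. The leaves in a $0$-packet have equal keys. We call $\ell$-nodes and $\ell$-packets \emph{$\ell$-items}.
\item An \emph{$\ell$-bag} is an unordered collection of $\ell$-items, whose ranges may overlap arbitrarily.
\end{itemize}
Each nonempty set is represented by an $H$-bag without packets. A key may occur several times in it.

A bag is stored as a binary tree, not necessarily balanced, with its items at the bottom. Every record stores its width and the difference between its minimum and the minimum of its parent record. A root stores its actual minimum. Thus we can unite two bags in constant time, and list the items of a bag with their actual ranges in time linear in their number.

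\paragraph{Spines} The procedure \tidy{} of Section~\ref{sec:tidy} creates nodes without cores, which we call \emph{loose}. All other nodes are created by \dsplit{} and \dmakeset{} in chains, where each node is the core of the previous one. We call such a chain a \emph{spine}. We maintain that every spine has an integer \emph{tip} $p$ such that either
\begin{equation}\label{eq:tip}
\text{each of its $\ell$-nodes lies in }(p-K^\ell,p],\quad\text{or}\quad\text{each of its $\ell$-nodes lies in }(p,p+K^\ell].
\end{equation}
We speak of a \emph{left} and a \emph{right} spine, respectively. The contents of a node never change, except by translation, until the node is destroyed. A node is destroyed only after all nodes that contain it. Hence a spine only loses nodes from the top, and (\ref{eq:tip}) remains true if we translate the tip with the spine. Tips are used only in the analysis.

\paragraph{Merge, MakeSet, Search, and Shift} \dmerge{} unites two $H$-bags, and \dshift{} changes the minimum stored in the root. Both take constant time. $\dmakeset(x)$ creates a left spine with tip $x$ that has one node on each level and no bags. $\dsearch(G,q)$ splits $G$ at $q$, reads the maximum of the lower set, and merges the two sets again.

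\paragraph{Space} Our procedures never test whether a node is loose, and they treat a core and a bag consisting of one node alike. A node that contains just one node of the next level therefore need not be stored. We let pointers skip such nodes and let each stored node record its level. All remaining records except the leaves have at least two children, so there are $O(n)$ of them. Below we treat the skipped nodes as if they were present.

\section{Lazy Split}\label{sec:split}

A split descends through the levels and takes apart the nodes that are close to the split point. Bags that are not close are passed on unopened. The leftovers from opened bags are compacted by a procedure that we describe first.

\subsection{Tidying}\label{sec:tidy}

$\tidy(\ell,L)$ receives a list $L$ of $\ell$-items whose keys lie in a given interval of $3K^{\ell+1}$ integers. It returns a short list of $\ell$-items with the same set of keys.

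Divide the interval into $3K$ \emph{slots} of length $K^\ell$, and bucket the items by the slot that contains their minimum. A slot is \emph{crowded} if its items comprise at least $P$ $\ell$-nodes, counting the nodes in packets. Process each slot as follows.
\begin{itemize}
\item If the slot is not crowded, \emph{pack} its unpacked nodes into new packets until fewer than $K$ are left.
\item If the slot is crowded, \emph{dissolve} it. For $\ell=0$ all its leaves have the same key, and we replace them by one new leaf. For $\ell\ge1$ destroy its $\ell$-nodes and packets. List the cores of these nodes and the items of their bags. They lie in an interval of $3K^\ell$ integers, so we can tidy them recursively on level $\ell-1$. Cut this interval into six parts of length $K^\ell/2$. For each part, create a loose $\ell$-node whose bag holds the returned items with minimum in that part, if there are any.
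\end{itemize}
A new packet has width less than $2K^\ell$, and a new loose node has width less than $K^\ell/2+2K^{\ell-1}\le K^\ell$, as required. A slot that is not crowded returns fewer than $K$ packets and fewer than $K$ unpacked nodes. A crowded slot returns at most $6\le2K$ nodes. So \tidy{} returns at most $6P$ items.

\subsection{Splitting}

Consider $\dsplit(G,q)$, where we may assume $0\le q\le U$. An object is \emph{stabbed} if its minimum is at most $q$ and its maximum exceeds $q$. An object on level $\ell$ is \emph{close} if it is stabbed or is contained in the window
\[
I_\ell=(q-K^\ell,\ q+K^\ell].
\]
An object that is not close lies on one side of $q$. A close $\ell$-node is always contained in $I_\ell$, since its width is less than $K^\ell$. All objects on level $H$ are close.

We start by making all $H$-nodes of $G$ \emph{active}. For $\ell=H,\ldots,1$ we then do the following.
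\begin{enumerate}
\item Destroy the active $\ell$-nodes. Make each of their cores active if it is close. Put each of their cores and bags that is not close on a left or a right \emph{pile}, according to its side of $q$.
\item \emph{Open} each of their bags that is close: list its items and unpack the close packets among them. Make the close nodes active. Put the other items in a left or a right list.
\item Apply $\tidy(\ell-1,\cdot)$ to each of the two lists that is nonempty, and add the result to the pile on the same side.
\item Unite the left pile into one bag $L_\ell$ and the right pile into one bag $R_\ell$.
\end{enumerate}
The active leaves have key $q$ or $q+1$. Replace them by at most one new left leaf with key $q$ and at most one new right leaf with key $q+1$. Then, for $\ell=1,\ldots,H$, create a left $\ell$-node with the new left $(\ell-1)$-node as its core and $L_\ell$ as its bag. Missing parts are omitted, and the node is omitted if both are missing. Create the right nodes in the same way from the bags $R_\ell$. The two nodes on level $H$ represent the two resulting sets.

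All keys handled in iteration $\ell$ or later come from active $\ell$-nodes, so they lie in $I_\ell$. Hence the calls to \tidy{} are valid, the new nodes satisfy the width bound, and they form a left and a right spine with tip $q$. Every key ends up on the correct side of $q$.

Note that \tidy{} only receives items that are not close. We therefore have the following description of the active nodes in terms of the structure just before the split.

\begin{lemma}\label{lem:active}
A node of $G$ becomes active if and only if it and all objects that contain it are close. In particular, every stabbed node becomes active.
\end{lemma}

\subsection{Lazy Split Complexity}

Call level $\ell\ge1$ of a split \emph{expensive} if some active $\ell$-node has a stabbed bag. On a level that is not expensive, all opened bags lie in $I_{\ell-1}$. Then all their nodes become active and \tidy{} is not called.

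Fix a sequence of $m$ operations, and let $E$ be the total number of expensive levels in it. We first bound the time in terms of $E$ and then bound $E$.

\subsubsection{Cost of tidying}

\begin{lemma}\label{lem:nodes}
The sequence creates $O(mH)$ nodes and dissolves $O(mH/P)$ slots. In particular, it creates $O(mH/P)$ loose nodes.
\end{lemma}
\begin{proof}
Suppose that $\nu$ nodes are created and $D$ slots are dissolved. Dissolving a slot destroys at least $P$ nodes on its level and creates at most six. Apart from this, an operation creates at most $2(H+1)$ nodes. Thus $D\le\nu/P$ and $\nu\le2(H+1)m+6\nu/P$. The claim follows since $P\ge16$.
\end{proof}

\begin{lemma}\label{lem:time}
The sequence takes $O(mH+PE)$ time.
\end{lemma}
\begin{proof}
We first count how often nodes are packed. Between two packings of a node, it must be unpacked without being destroyed. This only happens to nodes from stabbed packets in step~2, so the level $\ell$ is expensive. A stabbed packet has width less than $2K^{\ell-1}$. Hence, on each side of $q$, these nodes fall into at most three slots of the call to \tidy{} in step~3. Those in crowded slots are destroyed, so fewer than $6P$ of them survive in total. By Lemma~\ref{lem:nodes}, nodes are therefore packed $O(mH+PE)$ times, and unpacked at most as often.

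There are at most two calls to \tidy{} per expensive level and one per dissolved slot, which makes $O(E+mH/P)$ calls. An item given to a call is returned unchanged, or it is a node that gets packed, or it comprises a node that gets destroyed. At most $6P$ items per call are of the first type. So all calls together receive $O(mH+PE)$ items.

The slot of an item is found in constant time by a subtraction and a bit shift. Thus a call takes $O(P)$ time plus constant time for each item that it receives, each node that it destroys, and each item that it passes to a recursive call. Outside \tidy{}, a split takes $O(H)$ time plus constant time for each active node, each unpacked node, and each item passed to or returned by \tidy{}. Active nodes are destroyed, so all these quantities have been bounded above. The remaining work is $O(H)$ per operation.
\end{proof}

\subsubsection{Number of expensive levels}

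Call level $\ell\ge1$ of a split \emph{paid} if at least $P$ $\ell$-nodes are active or some active $\ell$-node is loose. Since active nodes are destroyed, Lemma~\ref{lem:nodes} shows that the sequence has $O(mH/P)$ paid levels. It remains to count the expensive levels that are unpaid. On an unpaid level there are fewer than $P$ stabbed nodes, and all of them lie on spines.

Fix one split. All objects below refer to the structure just before it. For a node $v$ on a spine, let $k(v)$ be the number of nodes strictly above $v$ on its spine that have a stabbed bag. The next lemma shows that each of these bags still contributes an active node on the level of $v$.

\begin{lemma}\label{lem:witness}
If $v$ is a stabbed $\ell$-node on a spine, then at least $k(v)+1$ $\ell$-nodes are active.
\end{lemma}
\begin{proof}
Suppose that the spine is a left spine with tip $p$. As $v$ is stabbed and lies in $(p-K^\ell,p]$, we have $q<p<q+K^\ell$. Thus $(q,p]\subseteq I_j$ for all $j\ge\ell$.

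Let $B$ be the stabbed bag of a node above $v$ on the spine. All keys of $B$ are at most $p$, and $B$ has a leaf $x$ with key in $(q,p]$. Consider an object inside $B$ that contains $x$ and is on a level $j\ge\ell$. It is either stabbed or contained in $(q,p]$, so it is close. The bag $B$ and all objects that contain it are stabbed. By Lemma~\ref{lem:active}, the $\ell$-node that contains $x$ is active. Different bags $B$ give different nodes, and none of them is the active node $v$.

For a right spine we have $q-K^\ell<p<q$, and the same argument applies with $(p,q]$ in place of $(q,p]$.
\end{proof}

The \emph{weight} $W(v)$ of an object $v$ is the number of \dmakeset{} operations whose elements it represents. When leaves are replaced by one leaf, their weights are added. So $1\le W(v)\le n$. A node $v$ on a spine is \emph{heavy} if it has a bag of weight more than $W(v)/2$. Put
\[
\Lambda=\bigl(e(\lg n+2)\bigr)^P.
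\]

\begin{lemma}\label{lem:unpaid}
A split with $h$ heavy active nodes has at most $(h+1)\Lambda$ levels that are expensive and unpaid.
\end{lemma}
\begin{proof}
Cut the sequence of levels $H,\ldots,1$ just below every level that has a heavy active node. This gives at most $h+1$ blocks, and only the lowest level of a block can have a heavy active node. We show that a block has at most $\Lambda$ expensive unpaid levels.

Give each stabbed node $v$ on an unpaid level the \emph{score}
\[
\sigma(v)=P\lfloor\lg W(v)\rfloor+\bigl(P-1-k(v)\bigr).
\]
By Lemma~\ref{lem:witness} we have $k(v)<P$, so the score is one of the $S=P(\lfloor\lg n\rfloor+1)$ integers $0,\ldots,S-1$. For an unpaid level $\ell$, let $\psi_\ell$ be the sum of $P^{\sigma(v)}$ over the stabbed $\ell$-nodes $v$.

Let $\ell>\ell'$ be unpaid levels in the same block, with $\ell$ expensive. We claim that $\psi_{\ell'}<\psi_\ell$. Every stabbed $\ell'$-node lies in a stabbed $\ell$-node. Fix a stabbed $\ell$-node $v$, and consider the nodes of its spine on the levels $\ell,\ldots,\ell'+1$. There are two cases.
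\begin{itemize}
\item None of them has a stabbed bag. Then $v$ contains at most one stabbed $\ell'$-node $v'$, namely the one on its spine. We have $W(v')\le W(v)$ and $k(v')=k(v)$, so $\sigma(v')\le\sigma(v)$.
\item One of them has a stabbed bag. Let $v'$ be any stabbed $\ell'$-node in $v$. If $v'$ is on the spine of $v$, then $W(v')\le W(v)$ and $k(v')>k(v)$. Otherwise $v'$ lies in the bag of one of the nodes considered, say $u$. This node is stabbed, hence active, and it is not on the lowest level of the block. So it is not heavy, and $W(v')\le W(u)/2\le W(v)/2$. Either way $\sigma(v')\le\sigma(v)-1$. There are fewer than $P$ such nodes $v'$, so together they contribute less than $P^{\sigma(v)}$ to $\psi_{\ell'}$.
\end{itemize}
Since $\ell$ is expensive, the second case occurs for some $v$. This proves the claim.

Consequently, the expensive unpaid levels of a block have pairwise different multisets of scores. Each multiset has fewer than $P$ members. The number of such multisets is at most $\binom{S+P}{P}\le(e(S+P)/P)^P\le\Lambda$.
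\end{proof}

\subsubsection{Amortized complexity}

The core of a heavy node has less than half its weight. Hence a spine has at most $\lg n+1$ heavy nodes. An operation creates at most two spines, the weights in a node never change, and a node is active at most once. So the values $h$ in Lemma~\ref{lem:unpaid} sum to $O(m\lg n)$ over the sequence. Together with the bound on the paid levels, we get $E=O(mH/P+m\Lambda\lg n)$. By Lemma~\ref{lem:time} the amortized time is
\begin{equation}\label{eq:total}
O\left(\frac{\lg U}{\lg K}+P\Lambda\lg n\right).
\end{equation}

Choose $K$ to be the largest power of two for which $\Lambda\le(\lg U)^{1/4}$, provided that this gives $K\ge4$. Then $P=K^2=\Theta(\lg\lg U/\lg\lg n)$ and $\lg n\le\Lambda$. So $P\Lambda\lg n=O(\sqrt{\lg U}\lg\lg U)$, and the first term of (\ref{eq:total}) dominates.

If there is no such $K$, then $\lg\lg U=O(\lg\lg n)$, and we take $K=4$. For $K=4$, Lemma~\ref{lem:time} and the trivial bound $E\le mH$ give $O(\lg U)$ amortized time, for any $n$ and $U$. Together with Section~\ref{sec:runs}, this proves Theorem~\ref{thm:upper}.

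Both of our data structures obtain the keys they report by adding and subtracting arguments, so they are additive. For $K=4$ the slot of an item can be found by $O(1)$ comparisons, so that version is comparison-based. Along with sorted arrays, it gives the upper bound in Theorem~\ref{thm:models}(a).

\section{Lower Bounds}\label{sec:lower}

Let $b=\lfloor(\lg U)/4\rfloor$ and $N=\min(n,b)$, so that $N=\Theta(\lambda)$. We may assume that $N$ is sufficiently large. Sets are referred to by names chosen by the user, and a randomized solution gets fresh coins for each operation.

\subsection{Embedding a Matrix}\label{sec:matrix}

Let $M\in\{0,1\}^{N\times N}$ and $s\in\{0,\ldots,2^b-1\}^N$. We store row $i$ of $M$ in the high-order part of the $i$th element and accumulate its product with $s$ in the low-order part. Put $Y=N2^b$ and $Z=(N+1)Y$. For $1\le i\le N$ and $0\le j\le N$ define
\[
a_i(j)=Z\sum_{l>j}M_{il}\,2^{N-l}+iY,\qquad x_i(j)=a_i(j)+\sum_{l\le j}M_{il}\,s_l\;.
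\]
Then $x_i(j)$ lies in $[a_i(j),a_i(j)+Y)$. For fixed $j$ these intervals are disjoint, as one sees modulo $Z$. All keys are positive and less than $2^NZ\le2^{4b}\le U$. We use three kinds of steps.
\begin{itemize}
\item The \emph{setup} creates $G=\{x_1(0),\ldots,x_N(0)\}$ with $2N-1$ operations.
\item \emph{Update $j$}, performed in the order $j=1,\ldots,N$, splits $G$ at $2^{N-j}Z-1$, shifts the upper set by $s_j-2^{N-j}Z$, and merges the two sets.
\item After $j$ updates, the \emph{query for row $i$} is $\dsearch(G,\,a_i(j)+Y-1)$.
\end{itemize}
We have $x_i(j-1)\ge2^{N-j}Z$ if and only if $M_{ij}=1$. So update $j$ turns each $x_i(j-1)$ into $x_i(j)$, and the query for row $i$ returns $x_i(j)$. The argument of a query does not depend on $s$.

We will use repeatedly that an affine subspace of $\mathbb R^r$ of dimension $d$ contains at most $2^d$ vectors from $\{0,1\}^r$. This holds because some $d$ coordinates determine a point of the subspace.

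\subsection{Comparisons and Additions}

Choose $M$ and $s$ uniformly at random. Perform the setup and all $N$ updates, and then query every row. This is a sequence of at most $6N$ operations, and its answers are $iY+(Ms)_i$ for $i=1,\ldots,N$.

\begin{lemma}\label{lem:affine}
A fixed affine map from the arguments of the operations to $\mathbb R^N$ gives all $N$ answers correctly with probability at most $2^{-N^2/5}$.
\end{lemma}
\begin{proof}
Each argument either depends only on $M$ or is some $s_j$ minus a constant. So the map is correct exactly when $(M-A)s=g(M)$, for a fixed real matrix $A$ and a fixed function $g$. For each $M$ such that $M-A$ has rank more than $N/4$, this has probability at most $2^{-bN/4}\le2^{-N^2/4}$ over $s$.

If the rank is at most $N/4$, some set of at most $N/4$ rows of $M-A$ spans the others. There are at most $2^N$ such sets. Fix one, and fix the corresponding rows of $M$. Each of the at least $3N/4$ other rows of $M$ must lie in a given affine subspace of dimension at most $N/4$. This happens independently with probability at most $2^{-3N/4}$. The total probability is thus at most $2^{-N^2/4}+2^{N-9N^2/16}\le2^{-N^2/5}$.
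\end{proof}

Fix the coins of a solution. If it is comparison-based, the outcomes of its tests determine the affine map that gives its answers. The executions with at most $T$ tests use at most $3^T$ different maps. For $T=N^2/10$, Lemma~\ref{lem:affine} shows that these executions have total probability $o(1)$. The expected cost of the sequence is therefore $\Omega(N^2)$, which is $\Omega(N)$ per operation.

If the solution is additive, an execution with at most $T\le N^2$ additions and subtractions computes its answers by a straight-line program with at most $6N$ inputs and $N$ outputs. There are $2^{O((T+N)\lg N)}$ such programs, and each computes a fixed linear map. For $T=\varepsilon N^2/\lg N$ with a small constant $\varepsilon>0$, these executions again have total probability $o(1)$. The expected cost is therefore $\Omega(N/\lg N)$ per operation. This completes the proof of Theorem~\ref{thm:models}.

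\subsection{Cell Probes}

In the cell-probe model, all information kept between operations resides in memory cells, and we count reads and writes of cells. We now fix the matrix and interleave updates with queries.

\begin{lemma}\label{lem:rank}
There is an $M\in\{0,1\}^{N\times N}$ with the following property. For every interval of $\tau$ columns with $N^{1/8}\le\tau\le N^{1/4}$, any set of at least $\sqrt N$ rows has rank at least $\tau/2$ on these columns.
\end{lemma}
\begin{proof}
Choose $M$ at random and let $r=\lceil\sqrt N\rceil$. If the property fails, there are an interval and $r$ rows such that fewer than $\tau/2\le r/2$ of the rows span the rest on the interval. There are at most $N^2(2N)^r$ choices for the interval, the rows, and the spanning subset. Each of the remaining rows lies in the span independently with probability at most $2^{-\tau/2}$. So the failure probability is at most $N^2(2N)^r\,2^{-N^{1/8}r/4}<1$.
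\end{proof}

Fix such an $M$ and choose $s$ uniformly at random. Perform the setup followed by $N$ \emph{rounds}. Round $j$ consists of a query for a uniformly random row followed by update $j$. Suppose that a solution has expected amortized time $t\ge1$, so that the whole sequence makes at most $6Nt$ probes in expectation. We may assume $t\le\lg^2N$, since otherwise we are done. Put
\[
\beta=\lceil\lg N\rceil^3,\qquad\theta=\left\lfloor\frac{\lg N}{4\lg(2\beta)}\right\rfloor .
\]

Choose $j$ uniformly from $\{\lceil N/2\rceil,\ldots,N-1\}$ and consider the memory after round $j$. For each $k$ with $2N^{1/8}\le\beta^k\le N^{1/4}$, let \emph{epoch $k$} consist of the rounds in $(j-\beta^k,\,j-\beta^{k-1}]$. There are $\Theta(\lg N/\lg\lg N)$ epochs. A cell \emph{belongs} to an epoch if it was last written during that epoch. Let $X_k$ be the number of cells belonging to epoch $k$ that the query of round $j+1$ probes, averaged over the $N$ possible rows.

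\begin{lemma}\label{lem:epoch}
For every epoch $k$ we have $\Pr[X_k>\theta/2]\ge7/10$.
\end{lemma}
\begin{proof}
Let $c_k$ be the number of probes made in the rounds $(j-\beta^k,j]$. A round lies in this range for at most $\beta^k$ of the $\lfloor N/2\rfloor$ values of $j$, so $\mathrm E[c_k]\le13t\beta^k$. The same holds for $k-1$. Put $\Delta=\lceil130t\beta^{k-1}\rceil$. By Markov's inequality, with probability at least $8/10$ we have both $c_k\le\beta\Delta$ and $c_{k-1}\le\Delta$. It suffices to show that the event
\[
\mathcal B:\qquad c_k\le\beta\Delta,\quad c_{k-1}\le\Delta,\quad X_k\le\theta/2
\]
has probability at most $1/10$. Let $\tau=\beta^k-\beta^{k-1}$ be the number of rounds in the epoch. Condition on $j$, the coins, the rows queried in rounds $1,\ldots,j$, and all $s_l$ outside the epoch. The remaining values $s_l$ form $\tau b$ uniformly random bits. We show that whenever $\mathcal B$ occurs they can be encoded in $(1/2+o(1))\tau b$ bits. This implies $\Pr[\mathcal B]=o(1)$.

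Assume that $\mathcal B$ occurs. At least $N/2$ rows have a query that probes at most $\theta$ cells belonging to the epoch. At most $\beta\Delta$ cells belong to the epoch. Pad them with dummies to exactly $\beta\Delta$ and sample a uniformly random subset of size $\Delta$. Call a row \emph{resolved} if all cells of the epoch that its query probes are in the sample. Since $\Delta\ge2\theta$, each of the $N/2$ rows is resolved with probability at least
\[
\left(\frac{\Delta-\theta}{\beta\Delta}\right)^\theta\ge(2\beta)^{-\theta}\ge N^{-1/4}.
\]
So some sample resolves at least $\sqrt N$ rows. By Lemma~\ref{lem:rank}, $M$ has a nonsingular submatrix of order $\lceil\tau/2\rceil$ whose rows are resolved and whose columns are in the epoch. The encoding consists of
\begin{enumerate}
\item the addresses and current contents of the sampled cells and of the cells written after the epoch,
\item the row and column indices of the submatrix, and
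\item the values $s_l$ for the other $\lfloor\tau/2\rfloor$ columns of the epoch.
\end{enumerate}
The first part takes $O(\Delta b)=O(\tau b\,t/\beta)=o(\tau b)$ bits, since cells and addresses have $O(b)$ bits. The second takes $O(\tau\lg N)=o(\tau b)$ bits, since $b\ge N$. The third takes at most $\tau b/2$ bits.

To decode, simulate the solution up to the start of the epoch. Then simulate the query of round $j+1$ separately for each row of the submatrix. These rows are resolved, so every cell probed is either listed in the first part or unchanged since the start of the epoch. We thus learn $x_i(j)$, and hence $\sum_{l\le j}M_{il}s_l$, for each such row $i$. Subtracting the known terms leaves a nonsingular linear system for the missing values $s_l$.
\end{proof}

A cell belongs to at most one epoch, and the row queried in round $j+1$ is uniform and independent of the past. Hence $\sum_k\mathrm E[X_k]$ is at most the expected cost of that query, which is at most $6Nt/\lfloor N/2\rfloor\le13t$. By Lemma~\ref{lem:epoch},
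\[
t=\Omega\left(\theta\cdot\frac{\lg N}{\lg\lg N}\right)=\Omega\left(\left(\frac{\lg\lambda}{\lg\lg\lambda}\right)^2\right).
\]
This proves Theorem~\ref{thm:cell}.

\end{document}
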